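\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\re}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}

\title[Doubling and curvature quotient flows]{Doubling and interior estimates for curvature quotient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove interior curvature estimates, in every dimension, for $k$-convex graphs moving with speed $(\sigma_k/\sigma_l)^{1/(k-l)}$, where $k-l\le 2$. This includes the flow by the square root of the scalar curvature and all $Q_k$ flows. The estimates require only a gradient bound and a positive lower bound for the speed. Under two-sided speed bounds we also treat inverse curvature flows and parabolic Hessian equations, and for the latter we obtain a Liouville theorem. The Jacobi inequality that we use degenerates in the directions of large curvature. We show that it still yields a doubling inequality once the cutoff is built from the solution itself.
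\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the graphical curvature flow
\begin{equation}\label{flow}
u_t=\sqrt{1+|Du|^2}\;\Phi(f(\kappa)),\qquad f=\Big(\frac{\sigma_k}{\sigma_l}\Big)^{\frac1{k-l}},
\end{equation}
where $2\le k\le n$ and $l\in\{k-1,k-2\}$. Here $\kappa=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures of the graph of $u(\cdot,t)$ in $\re^{n+1}$, and $\sigma_j$ is the $j$-th elementary symmetric polynomial, with $\sigma_0=1$. Alongside \eqref{flow} we consider the parabolic Hessian equation
\begin{equation}\label{hess}
u_t=\Phi(f(\kappa)),\qquad \kappa=\text{the eigenvalues of }D^2u.
\end{equation}
A solution is \emph{admissible} if $\kappa$ lies in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Throughout, $\Phi$ is a smooth function on $(0,\infty)$ with
\begin{equation}\label{Phi}
\Phi'>0,\qquad \Phi''\le0,\qquad\text{and, in the case of \eqref{flow},}\quad \Phi(s)\le s\Phi'(s).
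\end{equation}

The model case is $\Phi(s)=s$. Then \eqref{flow} includes Chow's flow by the square root of the scalar curvature \cite{Chow}, and the $Q_k$ flows with speed $\sigma_k/\sigma_{k-1}$. The choice $\Phi(s)=-1/s$ gives inverse curvature flows, such as those used by Guan-Li \cite{GL}. Equation \eqref{hess} includes $u_t=\log\sigma_2(D^2u)$ and $-u_t\,\sigma_2(D^2u)=1$.

We write $Q_R=B_R(0)\times(-R^2,0]$ and prove two results.

\begin{theorem}\label{main}
Let $u$ be a smooth admissible solution of \eqref{flow} or \eqref{hess} in $Q_R\subset\re^n\times\re$, and suppose that
\begin{equation}\label{bounds}
|Du|\le L,\qquad 0<m\le f(\kappa)\le M .
\end{equation}
Then
\[
|D^2u(0,0)|\le C(n,k,\Phi,R,L,m,M).
\]
If $\Phi(s)=s$, the upper bound on $f$ is not needed, and $C=C(n,k,R,L,m)$.
\end{theorem}

\begin{theorem}\label{liouville}
Let $u$ be a smooth admissible solution of \eqref{hess} in $\re^n\times(-\infty,0]$ with $0<m\le f(\kappa)\le M$ and $|u(x,0)|\le C(1+|x|^2)$. Then $u=ct+P(x)$ for a constant $c$ and a quadratic polynomial $P$.
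\end{theorem}

\begin{remark}
Some lower bound for $f$ is to be expected. When $\Phi(s)=s$, the cylinder over any convex curve has $f=0$ and does not move, however large its curvature. For the $Q_k$ flows it is enough to assume the lower bound at one earlier time; see Remark \ref{initial}.
\end{remark}

\begin{remark}
For $\Phi(s)=s-1$, the stationary solutions are the solutions of $f(\kappa)=1$. The examples of Pogorelov and Urbas \cite{Urb} therefore show that Theorem \ref{main} fails for \eqref{hess} when $l=0$ and $k\ge3$. See Lu \cite{Lu} for singular solutions of quotient equations with $k-l\ge3$. We do not treat the speeds $f^p$ with $p>1$, which violate \eqref{Phi}.
\end{remark}

For mean curvature flow, Ecker-Huisken \cite{EH} showed that a gradient bound in a parabolic cylinder gives a curvature bound in a smaller one. The corresponding problem for fully nonlinear speeds is harder, because the ellipticity then depends on the curvature that one is trying to bound. Holland \cite{Hol} proved estimates of Pogorelov type for flows by the $k$-th Weingarten curvature. Choi-Daskalopoulos \cite{CD} obtained local estimates for complete convex graphs moving by $Q_k$, and Brendle-Huisken \cite{BH} proved a local estimate for a flow of two-convex hypersurfaces. To our knowledge, no purely interior estimate was known for general admissible solutions of \eqref{flow} or \eqref{hess} in arbitrary dimensions. Liouville theorems like Theorem \ref{liouville} were proved by Guti\'errez-Huang \cite{GH} for the parabolic Monge-Amp\`ere equation. Nakamori-Takimoto \cite{NT} treated convex solutions of parabolic $k$-Hessian equations with quadratic bounds from above and below.

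Much more is known in the stationary case. The interior estimate for $\sigma_2(D^2u)=1$ is due to Heinz \cite{Hei} for $n=2$, Warren-Yuan \cite{WY} for $n=3$, Shankar-Yuan \cite{SY} for $n=4$, and recently Li-Wu \cite{LW1} for all $n$. For the scalar curvature equation, see Guan-Qiu \cite{GQ} for convex solutions, Fan-Shankar \cite{FS} for $n=4$, and Qiu-Yan \cite{QY1} for all $n$. Hessian quotients with $k-l\le2$ were settled by Qiu-Yan \cite{QY2} and Li-Wu \cite{LW2}, and curvature quotients are treated by Han-Ma \cite{HM}. These results do not apply to a time slice of a flow. There the right-hand side is only known to be bounded, which does not give a Hessian bound even for the Laplacian.

Our proof follows the strategy of Bhattacharya-Shankar-Wall \cite{BSW} for the two-dimensional Lagrangian mean curvature equation, which builds on Qiu \cite{Qiu} and Shankar-Yuan \cite{SY}. Their observation is that a Jacobi inequality may degenerate and still produce a doubling inequality, provided the cutoff is adapted to the degeneracy. An Alexandrov-type theorem and a small perturbation theorem then supply a small ball of regularity, and doubling spreads that regularity.

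The first difficulty for flows is that our Jacobi inequality has the wrong sign in every principal direction whose curvature is comparable to the largest one. We compensate with a high power of a cutoff $w-u$, where $w$ is a Lipschitz subsolution. Cutoffs of this form go back to Chou-Wang \cite{CW}. Their use for interior estimates, with a barrier that propagates the gap $w-u$, is due to Li-Wu \cite{LW1,LW2}; see also the comparison arguments of Qiu-Yan \cite{QY1,QY2}. We obtain $w$ as a sup-convolution of $u$, in the spirit of Korevaar's perturbations \cite{Kor}, so we need not solve a boundary value problem for the flow. The kernel is modeled on the radial derivative test functions of Guan-Qiu \cite{GQ} and Shankar \cite{Sha}.

The second difficulty has no stationary counterpart. Doubling spreads a curvature bound in space, but only for as long as the small regular cylinder lasts. A point of twice differentiability produces such a cylinder only at slightly later times, so it cannot do so at the final time. We therefore use the Alexandrov-type theorem twice and the doubling inequality twice. A good point at an earlier time creates a curvature bound, and a good point at the final time carries this bound forward. Both steps use subsolutions in the relaxed sense of Trudinger \cite{Tru} and Sz\'ekelyhidi \cite{Sze}, which take the place of Savin's perturbation theorem \cite{Sav}.

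\subsection*{Organization}
Section \ref{sec_prel} fixes notation and bounds the speed from above. The degenerate Jacobi inequality is proved in Section \ref{sec_jac}, and the doubling inequality in Section \ref{sec_doub}. Section \ref{sec_alex} contains a gradient estimate and an Alexandrov-type theorem valid on every time slice. Theorems \ref{main} and \ref{liouville} are proved in Section \ref{sec_main}. The Appendix verifies the one algebraic inequality that uses $k-l\le2$.

\section{Preliminaries}\label{sec_prel}

We treat the two equations together by setting $\ep=1$ for \eqref{flow} and $\ep=0$ for \eqref{hess}. We assume $L\ge1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,k,\Phi,L,m,M$.

\subsection{The operator}
For $p\in\re^n$ and a symmetric matrix $Z$, put
\[
g_p=I+\ep\,p\otimes p,\qquad W(p)=\sqrt{1+\ep|p|^2},\qquad Z[\xi]=Z\xi\cdot\xi .
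\]
Let $\kappa_1\ge\dots\ge\kappa_n$ be the eigenvalues of $Z/W$ with respect to $g_p$, and let $e_1,\dots,e_n\in\re^n$ be a $g_p$-orthonormal eigenbasis. Then $|e_i|\le1$, and
\begin{equation}\label{pi}
\pi_i:=Ze_i=W\kappa_i\,g_pe_i,\qquad |\kappa_i|\le|\pi_i|\le W^2|\kappa_i|.
\end{equation}
The pair $(p,Z)$ is \emph{admissible} if $\kappa\in\Gamma_k$. With $F=\Phi\circ f$ and $G(p,Z)=W(p)F(\kappa)$, both equations read $u_t=G(Du,D^2u)$. We write
\[
F^{ii}=\frac{\partial F}{\partial\kappa_i},\qquad \cF=\sum_i F^{ii},\qquad E=\sum_i F^{ii}\kappa_i^2,\qquad \mu=F-\sum_i F^{ii}\kappa_i .
\]

We recall some standard facts; see \cite{CNS,Tru}. The cone $\Gamma_k$ is convex, and on it $|\kappa|\le\sigma_1\le n\kappa_1$. The function $f$ is concave, homogeneous of degree one, has positive partial derivatives $f_i$, and tends to zero at $\partial\Gamma_k$. Consequently:
\begin{itemize}
\item $F$ is concave, $\sum f_i\ge f(1,\dots,1)$, and $\ep\mu=\ep(\Phi(f)-f\Phi'(f))\le0$.
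\item Adding a nonzero nonnegative matrix to $Z$ preserves admissibility and strictly increases $G$.
\item For $a>0$, the admissible pairs with $f\ge a$ form a closed set.
\end{itemize}
In the Appendix we prove that, for every $i$ and with $\kappa_i^+=\max(\kappa_i,0)$,
\begin{equation}\label{S}
f_i\,\big(f^2+(\kappa_i^+)^2\big)\ge c(n)\,f^2\sum_jf_j\quad\text{in }\Gamma_k.
\end{equation}
Hence, whenever $m/2\le f\le2M$,
\begin{equation}\label{S2}
\cF\ge c,\qquad |\mu|\le C,\qquad F^{ii}\big(1+(\kappa_i^+)^2\big)\ge c\,\cF .
\end{equation}

Let $(q,Z')$ be another admissible pair, and let $e_i'$ be any $g_q$-orthonormal basis. By Schur's theorem, the vector $(Z'[e_i']/W(q))_i$ is a convex combination of permutations of the eigenvalues of that pair. So symmetry and concavity of $F$ give
\begin{equation}\label{concave}
G(q,Z')\le\sum_iF^{ii}Z'[e_i']+\mu W(q),
\end{equation}
where $F^{ii}$ and $\mu$ are those of $(p,Z)$. The derivative of $G$ at $(p,Z)$ in the direction $(v,\dot Z)$ is $\sum F^{ii}\dot Z[e_i]+G_p\cdot v$, where
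\[
G_p\cdot v=\mu\,DW(p)\cdot v-2\ep\sum_iF^{ii}Z[e_i]\,(p\cdot e_i)(v\cdot e_i).
\]
Since $\ep|p\cdot e_i|\le1$, we have
\begin{equation}\label{Gp}
|G_p\cdot v|\le|\mu||v|+2\sum_iF^{ii}|\pi_i|\,|v\cdot e_i| .
\end{equation}

\subsection{Evolution equations}
Along a solution we take $(p,Z)=(Du,D^2u)$. For a function $\phi(x,t)$ we write $\phi_i=D\phi\cdot e_i$ and $\phi_{ii}=D^2\phi[e_i]$. Let $h=D^2u/W$, and let $\nabla$ be the connection of the metric $g_{Du}$. Let $D_t$ be the time derivative along normal trajectories if $\ep=1$, and $D_t=\partial_t$ if $\ep=0$. On functions, the operator $\Box=D_t-F^{ij}\nabla_i\nabla_j$ is given by
\begin{equation}\label{box}
\Box\phi=\phi_t-\sum_iF^{ii}\phi_{ii}-\mu\,DW(Du)\cdot D\phi .
\end{equation}
In particular, $\Box u=\mu/W$. With $\nu=(-Du,1)/W$ we have
\begin{align}
\Box\nu&=\ep E\nu,\qquad \Box F=\ep EF,\label{evol1}\\
\Box h_i^j&=F''(\nabla_ih,\nabla^jh)+\ep Eh_i^j+\ep\mu\,(h^2)_i^j .\label{evol2}
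\end{align}
For $\ep=1$ these are the usual evolution equations \cite[Chapter 2]{Ger}. For $\ep=0$ they follow by differentiating \eqref{hess}. In the eigenbasis,
\begin{equation}\label{second}
F''(B,B)=\sum_{i,j}\frac{\partial^2F}{\partial\kappa_i\partial\kappa_j}B_{ii}B_{jj}+2\sum_{i<j}\frac{F^{ii}-F^{jj}}{\kappa_i-\kappa_j}B_{ij}^2,
\end{equation}
where quotients are read as limits at repeated eigenvalues. By concavity, the first sum and each quotient are nonpositive.

Set $\mathcal L\phi=\Box\phi+2\sum F^{ii}(\log W)_i\phi_i$, and note that $|(\log W)_i|\le\ep|\pi_i|$. By \eqref{evol1}, $W\Box(\phi/W)=\mathcal L\phi+\ep E\phi$ and $\mathcal L(Du)=0$. So for any constant vector $p_0$,
\begin{equation}\label{gradsq}
\mathcal L|Du-p_0|^2=-2\sum_iF^{ii}|\pi_i|^2\le-2E .
\end{equation}
It follows that $\omega=\log\big((2L^2-|Du|^2)/W\big)$ satisfies
\begin{equation}\label{omega}
\Box\omega\ge(\ep+L^{-2})E+\sum_iF^{ii}\omega_i^2,\qquad|\omega|\le C(L),\qquad|\omega_i|\le C(L)|\kappa_i| .
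\end{equation}

\subsection{An upper bound for the speed}
\begin{lemma}\label{speed}
Let $\Phi(s)=s$, and let $u$ be a smooth admissible solution in $Q_R$ with $|Du|\le L$. Then $f\le C(n,k,L)/R$ in $Q_{R/2}$.
\end{lemma}
\begin{proof}
Here the constants depend only on $n,k,L$. We have $F=f$, $\mu=0$, and $\cF\ge c$. Since $f\le C\kappa_1$, the case $i=1$ of \eqref{S} gives $E\ge cf^2\cF$. Let $r=0.9R$ and $\rho=1-(|x|^2-t)/r^2$. At a maximum point of $\log f-\omega+\log\rho$ in $\{\rho>0,\ t\le 0\}$, we have $(\log f)_i=\omega_i-\rho_i/\rho$. By \eqref{evol1} and \eqref{omega},
\[
0\le-\frac{E}{L^2}+\sum_iF^{ii}\Big(\frac{2\rho_i^2}{\rho^2}-\frac{2\omega_i\rho_i}{\rho}\Big)+\frac{\Box\rho}{\rho}\le-\frac{E}{2L^2}+\frac{C\cF}{r^2\rho^2}.
\]
So $\rho f\le C/r$ at that point. As $\omega$ is bounded, the same holds everywhere with a larger $C$. Finally, $\rho\ge1/3$ in $Q_{R/2}$.
\end{proof}

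\begin{remark}\label{initial}
If $\Phi(s)=s$ and $l=k-1$, then $\cF\le n$ by \eqref{A2} below. Thus $\Box(|x|^2+2nt)\ge0$, while $\Box f\ge0$. Suppose $f\ge m$ on $B_R$ at the time $t_1=-R^2/(4n)$. The maximum principle gives $f\ge m\big(1-R^{-2}(|x|^2+2n(t-t_1))\big)$ for $t\ge t_1$. Hence $f\ge m/4$ on $B_{R/2}\times[t_1,0]$, and Theorem \ref{main} applies in a smaller cylinder.
\end{remark}

\section{A degenerate Jacobi inequality}\label{sec_jac}

The next inequality for $\log\kappa_1$ has a favorable gradient term only in the directions of small curvature. This way of splitting the third derivatives comes from \cite{CW,SUW}.

\begin{proposition}\label{jacobi}
Let $u$ be a smooth admissible solution near $(x_0,t_0)$, and let $J=\{i:|\kappa_i|>\kappa_1/3\}$ at that point. There is a smooth function $b\le\log\kappa_1$ near $(x_0,t_0)$ such that, at $(x_0,t_0)$, we have $b=\log\kappa_1$ and
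\begin{equation}\label{JI}
\Box b\le\ep E+\sum_{i\in J}F^{ii}b_i^2-\frac13\sum_{i\notin J}F^{ii}b_i^2 .
\end{equation}
\end{proposition}

\begin{proof}
The tensor $h_{ijk}=\nabla_kh_{ij}$ is totally symmetric. Choose a smooth, time-dependent unit vector field $\xi$ such that, at $(x_0,t_0)$,
\[
\xi=e_1,\qquad\nabla_1\xi=\sum_{j\notin J}\frac{h_{11j}}{\kappa_1}e_j,\qquad\nabla_i\xi=0\quad(i\ge2).
\]
This is possible since $1\in J$. Let $a=h(\xi,\xi)\le\kappa_1$ and $b=\log a$. At the given point $\xi$ is a unit eigenvector, so $a=\kappa_1$, $a_i=h_{11i}$, and $D_ta=D_th_1^1$. Using $\langle\nabla_i\nabla_i\xi,\xi\rangle=-|\nabla_i\xi|^2$, we find that $\nabla_i\nabla_ia=\nabla_i\nabla_ih_{11}$ for $i\ge2$, and
\[
\nabla_1\nabla_1a-\nabla_1\nabla_1h_{11}=\sum_{j\notin J}\Big(\frac4{\kappa_1}-\frac{2(\kappa_1-\kappa_j)}{\kappa_1^2}\Big)h_{11j}^2\ge\frac4{3\kappa_1}\sum_{j\notin J}h_{11j}^2 .
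\]
For $j\notin J$ we have $0<\kappa_1-\kappa_j\le4\kappa_1/3$ and $F^{jj}\ge F^{11}$. So \eqref{second} gives
\[
F''(\nabla_1h,\nabla_1h)\le-\frac3{2\kappa_1}\sum_{j\notin J}(F^{jj}-F^{11})h_{11j}^2 .
\]
Inserting both estimates in \eqref{evol2} and using $\ep\mu\le0$, we get
\[
\Box a\le\ep E\kappa_1-\frac4{3\kappa_1}\sum_{j\notin J}F^{jj}h_{11j}^2 .
\]
Since $\Box b=\Box a/a+\sum F^{ii}b_i^2$ and $b_j=h_{11j}/\kappa_1$, this is \eqref{JI}.
\end{proof}

\section{Doubling property of the curvature}\label{sec_doub}

This section turns \eqref{JI} into the following inequality.

\begin{proposition}\label{doubling}
Let $u$ be a smooth admissible solution in $Q_5$ satisfying \eqref{bounds}. Let $y\in B_1$, $0<r<1$, and $-1\le t_1<t_2\le0$. Then
\[
\sup_{B_1}\kappa_1(\cdot,t_2)\le C\Big(1+\sup_{B_r(y)\times[t_1,t_2]}\kappa_1\Big),
\]
where $C$ depends also on $r$ and $t_2-t_1$.
\end{proposition}

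We first identify cutoffs that are compatible with \eqref{JI}, and then construct one.

\subsection{A weighted maximum principle}
Let $\Omega$ be a bounded open set. A smooth function $\varphi$ \emph{touches $w$ from above} at $(x_0,t_0)$ if the two agree there and $\varphi\ge w$ at nearby points with $t\le t_0$.

We call a continuous function $w$ on $\overline\Omega\times[t_1,t_2]$ a \emph{weight} if the following holds whenever $\varphi$ touches $w$ from above at a point of $\Omega\times(t_1,t_2]$. With $q=D\varphi$ at that point, and for every $g_q$-unit vector $e$, the pair on the right of
\begin{equation}\label{weight}
\varphi_t\le G\big(q,\;D^2\varphi+g_qe\otimes g_qe\big)
\end{equation}
is admissible and the inequality holds. In particular, viscosity subsolutions are weights. The extra room given by the rank-one term is used in Section \ref{sec_main}.

\begin{lemma}\label{wmp}
Let $u$ be a smooth admissible solution on $\overline\Omega\times[t_1,t_2]$ satisfying \eqref{bounds}. Let $w$ be a weight which is $L'$-Lipschitz in $x$, with $w-u\le L'$ and $L'\ge1$. Let $d>0$ and $A\ge0$. Suppose that $\kappa_1\le A$ at each point of $\{w\ge u\}$ for which $t=t_1$ or $\operatorname{dist}(x,\partial\Omega)\le d$. Then
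\[
\kappa_1\le C(1+A)\quad\text{on }\{w-u\ge d\},
\]
where $C$ depends also on $L'$ and $d$.
\end{lemma}

\begin{proof}
We may assume that $\{w-u\ge d\}$ is nonempty. Let $\lambda=d/(2L'^2)$. For $x,y\in\overline\Omega$, define
\[
\eta(x,y,t)=w(y,t)-u(x,t)-\frac{|x-y|^2}{2\lambda}-\frac d2 .
\]
The Lipschitz bound gives $\eta(x,y,t)\le(w-u)(x,t)\le L'$. On $\{\eta>0\}$ consider
\[
\mathcal P=\log\kappa_1(x,t)-\omega(x,t)+\beta\log\eta(x,y,t),
\]
where $\beta\ge1$ is chosen below. Since $\eta(x,x,t)\ge d/2$ on $\{w-u\ge d\}$, it suffices to show that $e^{\mathcal P}\le C(1+A)$.

Let $(x_0,y_0,t_0)$ be a maximum point. Then $w>u$ at $(x_0,t_0)$. Comparison with $y=x_0$ gives $|x_0-y_0|\le2L'\lambda\le d$. If $t_0=t_1$ or $\operatorname{dist}(x_0,\partial\Omega)\le d$, we are done. So assume that $t_0>t_1$ and $x_0,y_0\in\Omega$.

Take $b$ from Proposition \ref{jacobi} at $(x_0,t_0)$, and define a smooth positive function $\zeta(x,t)$ by
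\begin{equation}\label{zeta}
b-\omega+\beta\log\zeta=\max\mathcal P .
\end{equation}
Then $\eta\le\zeta$ near the maximum point. That is,
\begin{equation}\label{touch}
w(y,t)\le(u+\zeta)(x,t)+\frac{|x-y|^2}{2\lambda}+\frac d2,
\end{equation}
with equality at $(x_0,y_0,t_0)$. Put $p=Du$ and $q=Du+D\zeta$ at $(x_0,t_0)$. Differentiating in $x$ gives $q=(y_0-x_0)/\lambda$. Hence $|D\zeta|\le L+2L'$ at this point.

There is a $g_q$-orthonormal basis $e_i'$ with
\begin{equation}\label{frame}
|e_i'-e_i|\le2|\zeta_i| .
\end{equation}
For $\ep=0$, take $e_i'=e_i$. For $\ep=1$, let $\nu$ and $\nu'$ be the upward unit normals of the hyperplanes of slopes $p$ and $q$. Reflection across $(\nu+\nu')^\perp$ maps the first hyperplane to the second. It moves the unit vector $(e_i,p\cdot e_i)$ by the distance $2|\zeta_i|/(W(q)|\nu+\nu'|)\le2|\zeta_i|$. We take $e_i'$ to be the horizontal part of the image.

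Let $T$ be the linear map with $Te_i'=e_i$, and substitute $x=x_0+T(y-y_0)$ on the right of \eqref{touch}. The resulting function $\varphi(y,t)$ touches $w$ from above at $(y_0,t_0)$. There,
\[
D\varphi=q,\qquad\varphi_t=u_t+\zeta_t,\qquad D^2\varphi[e_i']=u_{ii}+\zeta_{ii}+\frac{|e_i-e_i'|^2}{\lambda}.
\]
Apply \eqref{weight} with $e=e_1'$, and then \eqref{concave} and \eqref{frame}. Subtracting the identity $u_t=\sum F^{ii}u_{ii}+\mu W(p)$ and recalling \eqref{box}, we obtain
\[
\Box\zeta\le F^{11}+\frac4\lambda\sum_iF^{ii}\zeta_i^2+\mu\big(W(q)-W(p)-DW(p)\cdot(q-p)\big).
\]
The last term vanishes if $\ep=0$. If $\ep=1$ it is nonpositive, because $\mu\le0$ and $W$ is convex. With $z_i=\zeta_i/\zeta$ and $C_1=1+4L'/\lambda$, it follows that
\begin{equation}\label{logzeta}
\Box\log\zeta\le\frac{F^{11}}\zeta+C_1\sum_iF^{ii}z_i^2 .
\end{equation}

Now apply $\Box$ to \eqref{zeta}. By \eqref{JI}, \eqref{omega}, and \eqref{logzeta},
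\begin{align*}
\frac E{L^2}\le\frac{\beta F^{11}}\zeta&+\sum_{i\in J}F^{ii}\big(b_i^2-\omega_i^2+C_1\beta z_i^2\big)\\
&+\sum_{i\notin J}F^{ii}\Big(-\frac13b_i^2-\omega_i^2+C_1\beta z_i^2\Big).
\end{align*}
From \eqref{zeta} we also have $\beta z_i=\omega_i-b_i$, so $\beta^2z_i^2\le4(\frac13b_i^2+\omega_i^2)$. We fix $\beta=4C_1$, which makes the second sum nonpositive. In the first sum we use $b_i=\omega_i-\beta z_i$, together with $|z_i|\le C/\zeta$, $|\omega_i|\le C|\kappa_i|$, and $|\kappa_i|>\kappa_1/3$. As $1\in J$ and $\zeta\le L'$, we get
\[
E\le C\sum_{i\in J}F^{ii}\Big(\frac{|\kappa_i|}\zeta+\frac1{\zeta^2}\Big)\le CE\Big(\frac1{\zeta\kappa_1}+\frac1{(\zeta\kappa_1)^2}\Big).
\]
Thus $\zeta\kappa_1\le C$ at $(x_0,t_0)$, and so $e^{\mathcal P}\le C$.
\end{proof}

\subsection{Construction of the weight}
In the rest of this section we are in the setting of Proposition \ref{doubling}, and constants may depend also on $r$ and $t_2-t_1$. Put
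\[
\Omega=B_3(y)\setminus\overline{B_{r/2}(y)},\qquad\psi(x,t)=6\,\frac{t-t_1}{t_2-t_1}-1-|x-y|^2 .
\]
Then $|D\psi|\ge r$ on $\overline\Omega$. For large constants $N$ and $K$, define
\[
\chi(x,p)=\exp\Big(|p|^2+\frac{3L}r\,p\cdot D\psi\Big),\qquad\theta=\chi+N\psi,\qquad H(x,t,p)=e^{K\theta}-1 .
\]
The function $H$ is smooth and superlinear in $p$, and $H_{pp}>0$. We write $D^2H$ for its Hessian in the variables $(x,p)$. For $x\in\overline\Omega$, $|p|\le L$, and $\pi\in\re^n$, we have
\begin{gather}
\chi_p\cdot D\psi\ge\chi L|D\psi|\ge c,\label{chi1}\\
\chi_{pp}[\pi]=2\chi|\pi|^2+\frac{(\chi_p\cdot\pi)^2}\chi\ge c|\pi|^2+2|\pi|\,|\chi_p\cdot\pi| .\label{chi2}
\end{gather}

\begin{lemma}\label{ham}
One can fix $N\ge1+\max_{\overline\Omega\times\overline{B_L}}\chi$, $K\ge1$, and $c_0>0$ with the following property. Let the derivatives of $H$ be evaluated at any point of $\overline\Omega\times[t_1,t_2]\times\overline{B_L}$. Then every admissible pair $(q,Z)$ with $|q|\le2L$ and $m/2\le f\le2M$ satisfies
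\begin{equation}\label{hamineq}
\sum_iF^{ii}D^2H[(e_i,Ze_i)]+G_p(q,Z)\cdot H_x-H_t\ge c_0(\cF+E).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are independent of $N$ and $K$. Let $\pi_i=Ze_i$ and $a_i=\theta_x\cdot e_i+\chi_p\cdot\pi_i$. The left side of \eqref{hamineq} is $Ke^{K\theta}\,\mathcal I$, where
\[
\mathcal I=\sum_iF^{ii}\big(Ka_i^2+D^2\theta[(e_i,\pi_i)]\big)+G_p\cdot\theta_x-\theta_t .
\]
We have $D^2\theta[(e_i,\pi_i)]\ge\chi_{pp}[\pi_i]-C|\pi_i|-CN$. By \eqref{Gp},
\[
G_p\cdot\theta_x-\theta_t\ge-2\sum_iF^{ii}|\pi_i|\big(|a_i|+|\chi_p\cdot\pi_i|\big)-CN .
\]
Using \eqref{chi2}, \eqref{pi}, $\cF\ge c$, and Young's inequality, we obtain
\begin{equation}\label{I}
\mathcal I\ge(K-C)\sum_iF^{ii}a_i^2+cE-CN\cF .
\end{equation}

Put $\xi_i=W(q)\,g_q\chi_p\cdot e_i$, so that $\chi_p\cdot\pi_i=\kappa_i\xi_i$. By \eqref{chi1},
\[
\sum_i\xi_i\psi_i=W(q)\,\chi_p\cdot D\psi\ge c .
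\]
After possibly changing the sign of a basis vector, there is therefore an index $j$ with $c\le\xi_j,\psi_j\le C$. For this index, $a_j\ge\kappa_j\xi_j+cN-C$. So there is $c_1>0$ such that, for all large $N$, one of two cases occurs.

\textbf{Case 1.} $\kappa_j\le-c_1N$. Then $F^{jj}\ge c\cF$ by \eqref{S2}, so $E\ge cN^2\cF$.

\textbf{Case 2.} $a_j\ge c(1+\kappa_j^+)$. Then $F^{jj}a_j^2\ge c\cF$, again by \eqref{S2}.

We fix $N$ large, and then $K$ large in terms of $N$. In both cases \eqref{I} gives $\mathcal I\ge c(\cF+E)$, which proves the lemma.
\end{proof}

Inequality \eqref{hamineq} says that $H(x,t,Du)$ is a strict subsolution of the linearized equation. It is not uniformly Lipschitz, so we replace it by a finite deformation of $u$. Let $H^*(x,t,\cdot)$ be the Legendre transform of $H(x,t,\cdot)$. For small $\delta>0$, set
\begin{equation}\label{defw}
w(x,t)=\max_{|z|\le1/2}\Big\{u(x+z,t)-\delta H^*\big(x,t,\tfrac z\delta\big)\Big\}.
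\end{equation}

\begin{lemma}\label{sub}
There is $\delta>0$, independent of $u$, such that $w$ is a weight on $\overline\Omega\times[t_1,t_2]$, is $C$-Lipschitz in $x$, and satisfies
\begin{equation}\label{gap}
\delta\min_{|p|\le L}H(x,t,p)\le(w-u)(x,t)\le\delta\max_{|p|\le L}H(x,t,p).
\end{equation}
\end{lemma}

\begin{proof}
For every $a>0$ we have $\delta H^*(x,t,z/\delta)\ge a|z|-\delta\max_{|p|\le a}H$. Taking $a=L$ gives the upper bound in \eqref{gap}. For the lower bound, let $p_*$ minimize $H(x,t,\cdot)$ on $\overline{B_L}$, and use $z=\delta H_p(x,t,p_*)$ in \eqref{defw}. For this choice $p_*\cdot z=-L|z|$, so $\delta H^*=-L|z|-\delta H(x,t,p_*)$, and the bound follows. Taking $a=2L$ now shows that every maximizer in \eqref{defw} has $|z|\le C\delta<1/2$. The Lipschitz bound follows.

Let $\varphi$ touch $w$ from above at $(x_0,t_0)\in\Omega\times(t_1,t_2]$. We will show that $(D\varphi,D^2\varphi)$ is admissible and $\varphi_t\le G(D\varphi,D^2\varphi)$, which implies \eqref{weight}. Let $z_0$ be a maximizer at $(x_0,t_0)$, and let $p,Y,\tau$ be the values of $Du,D^2u,u_t$ at $(x_0+z_0,t_0)$. The function
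\[
u(x+z,t)-\delta H^*(x,t,z/\delta)-\varphi(x,t)
\]
has a local maximum at $(x_0,z_0,t_0)$ among points with $t\le t_0$. The first order conditions are
\[
z_0=\delta H_p,\qquad D\varphi=p+\delta H_x,\qquad\varphi_t\le\tau+\delta H_t .
\]
Here and below, the derivatives of $H$ are evaluated at $(x_0,t_0,p)$. The Hessian of $\delta H^*(x,t_0,z/\delta)$ in the direction $\big(\xi,\ \delta(H_{px}\xi+H_{pp}\pi)\big)$ equals $\delta H_{pp}[\pi]-\delta H_{xx}[\xi]$. So the second order condition is
\begin{equation}\label{Qdelta}
\cQ_\delta(\xi,\pi)\le D^2\varphi[\xi]\quad\text{for all }\xi,\pi\in\re^n,
\end{equation}
where
\[
\cQ_s(\xi,\pi)=Y\big[\xi+s(H_{px}\xi+H_{pp}\pi)\big]+sH_{xx}[\xi]-sH_{pp}[\pi].
\]

Taking $\xi=0$ gives $\delta Y[H_{pp}\pi]\le H_{pp}[\pi]$. Hence for $0<s<\delta$ the function $\cQ_s(\xi,\cdot)$ is strictly concave. Its maximum is attained at the solution of
\[
\pi=Y\big(\xi+s(H_{px}\xi+H_{pp}\pi)\big),
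\]
which is linear in $\xi$ and smooth in $s\in[0,\delta)$. Thus $Z_s[\xi]=\max_\pi\cQ_s(\xi,\pi)$ defines a smooth path of symmetric matrices with $Z_0=Y$. Differentiating in $s$ and in $\xi$ at the maximizer gives
\[
\dot Z_s[\xi]=D^2H[(\xi,\pi)],\qquad Z_s\xi=\pi+s\big(H_{px}^T\pi+H_{xx}\xi\big).
\]
For small $\delta$, the second identity gives $|\pi-Z_s\xi|\le C\delta(|\xi|+|Z_s\xi|)$. Therefore
\begin{equation}\label{Zdot}
\dot Z_s[\xi]\ge D^2H[(\xi,Z_s\xi)]-C\delta\big(|\xi|^2+|Z_s\xi|^2\big),
\end{equation}
with $C$ independent of $Y$.

Let $p_s=p+sH_x$ and $\tau_s=\tau+sH_t$. Let $\mathcal S$ be the set of $(s,Z)$ such that $0\le s\le\delta$, the pair $(p_s,Z)$ is admissible, and $G(p_s,Z)\ge\tau_s$. For small $\delta$ we have $|p_s|\le2L$ and $\Phi(m/2)\le\tau_s/W(p_s)\le\Phi(2M)$. In particular $f\ge m/2$ on $\mathcal S$, so $\mathcal S$ is closed.

The path $(s,Z_s)$ starts in $\mathcal S$. Suppose that $(s,Z_s)\in\mathcal S$ and $G(p_s,Z_s)=\tau_s$ for some $s<\delta$. Then $m/2\le f\le2M$ at this pair. By \eqref{Zdot}, \eqref{pi}, and Lemma \ref{ham},
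\[
\frac d{ds}\big(G(p_s,Z_s)-\tau_s\big)\ge(c_0-C\delta)(\cF+E)>0,
\]
provided $\delta$ is small. Hence the path stays in $\mathcal S$ for all $s<\delta$.

It remains to let $s\to\delta$. In the variable $v=s(H_{px}\xi+H_{pp}\pi)$,
\[
\cQ_s=Y[\xi+v]-\tfrac1sH_{pp}^{-1}[v]+2H_{pp}^{-1}v\cdot H_{px}\xi+s\big(H_{xx}[\xi]-H_{pp}^{-1}[H_{px}\xi]\big).
\]
For fixed $\xi$ and $v$, this is at most its value at $s=\delta$ plus $C(\delta-s)|\xi|^2$. So \eqref{Qdelta} gives $Z_s\le D^2\varphi+C(\delta-s)I$, and thus $(s,D^2\varphi+C(\delta-s)I)\in\mathcal S$. Since $\mathcal S$ is closed, $(\delta,D^2\varphi)\in\mathcal S$. This means that $(D\varphi,D^2\varphi)$ is admissible and $G(D\varphi,D^2\varphi)\ge\tau_\delta\ge\varphi_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doubling}]
If $t=t_1$ or $|x-y|\ge5/2$, then $\psi\le-1$. There $H<0$ for $|p|\le L$, by the choice of $N$, so $w<u$ by \eqref{gap}. If $t=t_2$ and $x\in B_1\cap\overline\Omega$, then $\psi\ge1$, so $H\ge1$ and $w-u\ge\delta$. We apply Lemma \ref{wmp} with $d=\min(\delta,r/4)$ and $A=\sup_{B_r(y)\times[t_1,t_2]}\kappa_1$. This bounds $\kappa_1(\cdot,t_2)$ on $B_1\cap\overline\Omega$, and the rest of $B_1$ lies in $B_r(y)$.
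\end{proof}

\section{Alexandrov-type Theorem}\label{sec_alex}

We need twice differentiability in space at \emph{every} time, including the last one.

\begin{theorem}\label{alex}
Let $u^j$ be smooth admissible solutions in $Q_5$ which satisfy \eqref{bounds} and converge uniformly to $u$. Let $s\in[-1,0]$. For almost every $y\in B_1$ there is a quadratic polynomial $P$ such that
\[
u(x,s)=P(x)+o(|x-y|^2)\quad\text{as }x\to y,
\]
and the pair $(DP(y),D^2P)$ is admissible.
\end{theorem}

As in \cite{SY,BSW}, the proof combines an integral bound for the Hessian with a gradient estimate for $u$ minus an affine function.

\subsection{A scale invariant gradient estimate}
The test function below is of the type used in \cite{CW}.

\begin{lemma}\label{grad}
Let $r\le1$, and let $u$ be a smooth admissible solution on $\overline{B_r(x_0)}\times[t_0-r^2,t_0]$ satisfying \eqref{bounds}. Let $v=u-\ell$, where $\ell(x)$ is affine and $|D\ell|\le L$. Then
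\[
r|Dv(x_0,t_0)|\le C\Big(\sup_{B_r(x_0)}|v(\cdot,t_0)|+r^2\Big).
\]
If $\ep=0$, then $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $S=\sup|v|+r^2$, with the supremum taken over the whole cylinder. Since $|u_t|\le C$, it suffices to show that $r|Dv(x_0,t_0)|\le CS$.

By \eqref{gradsq} and Young's inequality, $z=|Dv|^2$ satisfies $\Box z\le\frac\ep2\sum F^{ii}z_i^2$. So where $Dv\ne0$, the function $\gamma=\log|Dv|$ satisfies
\[
\Box\gamma\le C_0\sum_iF^{ii}\gamma_i^2,\qquad C_0=2+4\ep L^2 .
\]
Let
\[
\rho=1-\frac{|x-x_0|^2+t_0-t}{r^2},\qquad\phi(v)=-\frac1{4C_0}\log\Big(2-\frac vS\Big).
\]
Then $|\phi|\le1$, $c/S\le\phi'\le1/S\le r^{-2}$, and $\phi''=4C_0\phi'^2$. We may assume $Dv(x_0,t_0)\neq0$. At a maximum point of $\gamma+\log\rho+\phi(v)$ we have $\gamma_i=-\phi'v_i-\rho_i/\rho$. Using $|\Box v|\le C$ and $\cF\ge c$, we find that at this point
\begin{equation}\label{gradmax}
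\begin{aligned}
0&\le C_0\sum_iF^{ii}\gamma_i^2-\phi''\sum_iF^{ii}v_i^2+\frac{C\cF}{r^2\rho^2}\\
&\le-2C_0\phi'^2\sum_iF^{ii}v_i^2+\frac{C\cF}{r^2\rho^2}.
\end{aligned}
\end{equation}

By \eqref{pi}, $\gamma_i=\kappa_i\xi_i$, where $\xi_i=W\,g_{Du}Dv\cdot e_i/|Dv|^2$. We have $\sum\xi_iv_i=W\ge1$ and $|\xi_i|\le W^2/|Dv|$. So there is an index $j$ with $\xi_jv_j>0$ and $|v_j|\ge c|Dv|$.

If $\phi'|v_j|\le|\rho_j|/\rho$, then $r\rho|Dv|\le CS$. Otherwise $\gamma_j$ and $v_j$ have opposite signs, so $\kappa_j<0$. Then $F^{jj}\ge c\cF$ by \eqref{S2}, and \eqref{gradmax} again gives $r\rho|Dv|\le CS$. As $\phi$ is bounded and $\rho(x_0,t_0)=1$, the estimate follows. For $\ep=0$ we have $W=1$ and $C_0=2$, and $L$ was not used.
\end{proof}

\subsection{Proof of Theorem \ref{alex}}
Fix the time $s$ and omit it from the notation. Admissibility gives
\[
|D^2u^j|\le C\sigma_1(\kappa)=C\operatorname{div}\big(Du^j/W(Du^j)\big).
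\]
By the divergence theorem, $D^2u^j$ is bounded in $L^1(B_4)$. So $u$ is Lipschitz and $D^2u$ is a Radon measure on $B_4$. For such a function, at almost every $y$ there is a quadratic polynomial $P$, with $P(y)=u(y)$ and $DP(y)=Du(y)$, for which
\begin{equation}\label{L1}
\int_{B_r(y)}|u-P|\,dx=o(r^{n+2}).
\end{equation}
This is the first part of the proof of Alexandrov's theorem in \cite[Section 6.4]{EG}, and it uses no other property of $u$.

Fix such a point $y\in B_1$, and let $\ell$ be the tangent affine function of $P$ at $y$. Put $v_r(x)=r^{-2}(u-\ell)(y+rx)$. By \eqref{L1}, $v_r\to\frac12D^2P[x]$ in $L^1(B_2)$ as $r\to0$. Applying Lemma \ref{grad} to $u^j$ and letting $j\to\infty$, we get, for small $r$,
\begin{equation}\label{lip}
\operatorname{Lip}\big(v_r;B_{a/2}(x)\big)\le\frac Ca\Big(\sup_{B_a(x)}|v_r|+1\Big)\quad\text{whenever }B_a(x)\subset B_2 .
\end{equation}

Let $x_*$ maximize $(2-|x|)^n|v_r(x)|$ over $B_2$. Put $a=(2-|x_*|)/2$ and $V=|v_r(x_*)|$, so that the maximum is $(2a)^nV$. Then $|v_r|\le2^nV$ on $B_a(x_*)$. If $V\ge1$, then \eqref{lip} gives $|v_r|\ge V/2$ on $B_{ca}(x_*)$, and so $a^nV\le C\|v_r\|_{L^1(B_2)}$. If $V<1$, then $a^nV\le1$. Hence the $v_r$ are locally bounded in $B_2$, uniformly as $r\to0$. By \eqref{lip} they are uniformly Lipschitz on $B_1$, so they converge uniformly there. This is the stated expansion.

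Finally, let $\alpha>0$. The functions $u^j-P-\alpha|x-y|^2$ have local maxima at points $y_j\to y$. So the pairs $(Du^j(y_j),D^2P+2\alpha I)$ are admissible with $f\ge m$, and $Du^j(y_j)\to DP(y)$. Letting $j\to\infty$ and then $\alpha\to0$ shows that $(DP(y),D^2P)$ is admissible. \qed

\section{Proofs of the Main Theorems}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from the first one and Lemma \ref{speed}. Replacing $u$ by $\lambda^{-1}u(\lambda x,\lambda^2t)$ replaces $\Phi(s)$ by $\lambda\Phi(s/\lambda)$, which preserves \eqref{Phi}. So we may take $R=5$.

Suppose that the estimate fails. Then there are smooth admissible solutions $u^j$ in $Q_5$ satisfying \eqref{bounds}, with $u^j(0,0)=0$, whose largest eigenvalues $\kappa_1^j$ satisfy $\kappa^j_1(0,0)\to\infty$. By \eqref{bounds}, $|u^j_t|\le\Lambda$ for a fixed $\Lambda\geq1$. After passing to a subsequence, $u^j\to u$ uniformly. In the four steps below, constants may depend on $u$, but not on $j$.

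\medskip
\textbf{Step 1.} \emph{Weights at a point of twice differentiability.} Let $s,y,P$ be as in Theorem \ref{alex}. Put $p=DP(y)$ and $\tau=G(p,D^2P)$. By strict monotonicity and compactness, there is $\gamma>0$ with
\[
G(p,D^2P+g_pe\otimes g_pe)\ge\tau+3\gamma\quad\text{for all $g_p$-unit vectors }e .
\]
Let $P_\pm=P\pm2a|x-y|^2$. Choose $a>0$, and then $r>0$, so small that $\overline{B_r(y)}\subset B_1$ and the following hold on this ball:
\begin{itemize}
\item $|u(x,s)-P(x)|\le a|x-y|^2$;
\item the pairs $(DP_\pm,D^2P_\pm)$ are admissible, and $G(DP_+,D^2P_+)<\tau+\gamma$;
\item $G(q,D^2P_-+g_qe\otimes g_qe)\ge\tau+2\gamma$ for $q=DP_-$ and all $g_q$-unit vectors $e$.
\end{itemize}
For every constant $\alpha$, the function
\[
w_\alpha=P_-+(\tau+2\gamma)(t-s)+\alpha
\]
is then a weight over $B_r(y)$ on any time interval. Let $T\in(0,1)$ be any number with $(\Lambda+|\tau|+2\gamma)T\le ar^2/16$. For $|x-y|\le r$, $|t-s|\le T$, and $t\le0$, we have
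\begin{equation}\label{sandwich}
\alpha-3a|x-y|^2-\frac{ar^2}{16}\le w_\alpha-u\le\alpha-a|x-y|^2+\frac{ar^2}{16}.
\end{equation}

\textbf{Step 2.} \emph{Carrying a bound to the final time.} Apply Step 1 with $s=0$ and $\alpha=ar^2/8$. By \eqref{sandwich}, for $-T\le t\le0$ we have $w_\alpha-u\le-ar^2/16$ where $r/2\le|x-y|\le r$, and $w_\alpha-u\ge ar^2/32$ where $|x-y|\le r/10$. For large $j$ the same holds for $u^j$, with these constants halved. Write $B_*=B_{r/10}(y)$ and $T_*=T$. For every $t_2\in[-T_*,0)$, Lemma \ref{wmp} on $\overline{B_r(y)}\times[t_2,0]$ gives
\begin{equation}\label{carry}
\sup_{B_*\times[t_2,0]}\kappa^j_1\le C\Big(1+\sup_{B_1}\kappa^j_1(\cdot,t_2)\Big).
\end{equation}

\textbf{Step 3.} \emph{Creating a bound at an earlier time.} Apply Step 1 again, now with $s=-T_*$. This gives new $y,P,\tau,\gamma,a,r$. Choose $T<T_*$, and put $t_2=s+T$.

The function $\bar w=P_++(\tau+\gamma)(t-s)$ is at least $u$ on the parabolic boundary of $B_r(y)\times(s,t_2]$. The difference $u^j-\bar w$ attains its maximum on that boundary. Indeed, at any other maximum point we would have
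\[
\tau+\gamma\le u^j_t\le G(DP_+,D^2P_+)<\tau+\gamma .
\]
Letting $j\to\infty$ gives $u\le\bar w$ in the cylinder.

Now take $\alpha=-\gamma T/2$. Then $(w_\alpha-u)(y,t_2)\ge(w_\alpha-\bar w)(y,t_2)=\gamma T/2$. On the other hand, $w_\alpha-u\le\alpha<0$ where $t=s$. By \eqref{sandwich}, the same holds where $|x-y|\ge r/2$. So Lemma \ref{wmp} applies to $u^j$ with $A=0$, for large $j$. It yields $r'>0$ and $t_1\in(s,t_2)$, independent of $j$, such that
\begin{equation}\label{seed}
\sup_{B_{r'}(y)\times[t_1,t_2]}\kappa^j_1\le C .
\end{equation}

\textbf{Step 4.} \emph{Doubling twice.} By \eqref{seed} and Proposition \ref{doubling}, $\kappa_1^j(\cdot,t_2)\le C$ on $B_1$. By \eqref{carry}, $\kappa_1^j\le C$ on $B_*\times[t_2,0]$. A second application of Proposition \ref{doubling} gives $\kappa_1^j(0,0)\le C$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
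For $R\ge1$, the function $u_R(x,t)=R^{-2}u(Rx,R^2t)$ solves \eqref{hess} with the same bounds on $f$. Since $u_t$ is bounded, the growth assumption bounds $u_R$ on $Q_4$, independently of $R$. Lemma \ref{grad}, with $\ep=0$ and $\ell=0$, then bounds $Du_R$ on $Q_2$. Theorem \ref{main} bounds $D^2u_R$ on $Q_1$.

Thus $D^2u$ stays in a compact set of admissible matrices, on which the equation is concave and uniformly parabolic. The parabolic Evans-Krylov estimate \cite{Kry} bounds a H\"older seminorm of $D^2u_R$ on $Q_{1/2}$, independently of $R$. Scaling back and letting $R\to\infty$ shows that $D^2u$ is constant. By \eqref{hess}, so is $u_t$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove \eqref{S}. Fix $\kappa\in\Gamma_k$ and an index $i$. Let $s_j$ be the $j$-th elementary symmetric polynomial of the entries other than $\kappa_i$, with $s_{-1}=s_n=0$. Then $\sigma_j=\kappa_is_{j-1}+s_j$, and $s_0,\dots,s_{k-1}$ are positive. Put $q_j=\sigma_j/\sigma_{j-1}$, and for $2\le j\le k$ put $a_j=s_{j-1}/s_{j-2}$. Newton's inequality gives $s_{j-1}^2-s_js_{j-2}\ge s_{j-1}^2/j$. Therefore
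\begin{equation}\label{A1}
\frac{\partial q_j}{\partial\kappa_i}=\frac{s_{j-1}^2-s_js_{j-2}}{\sigma_{j-1}^2}\ge\frac1n\Big(1+\frac{\kappa_i^+}{a_j}\Big)^{-2},\qquad a_j-q_j=\frac{s_{j-1}^2-s_js_{j-2}}{s_{j-2}\,\sigma_{j-1}}>0 .
\end{equation}
We also have $\partial q_j/\partial\kappa_i\le\sigma_{j-1}^{-1}\,\partial\sigma_j/\partial\kappa_i$, and the right side sums over $i$ to $n-j+1$. So for $1\le j\le k$, the case $j=1$ being trivial,
\begin{equation}\label{A2}
\frac{\partial q_j}{\partial\kappa_i}\ge\frac1n\Big(1+\frac{\kappa_i^+}{q_j}\Big)^{-2},\qquad\sum_i\frac{\partial q_j}{\partial\kappa_i}\le n .
\end{equation}
If $l=k-1$, then $f=q_k$, and \eqref{A2} gives \eqref{S}.

If $l=k-2$, then $f^2=q_kq_{k-1}$, and $q_k\le q_{k-1}$ by Newton's inequality. Put
\[
d_i=\frac{2f\,f_i}{q_{k-1}}=\frac{\partial q_k}{\partial\kappa_i}+\frac{q_k}{q_{k-1}}\frac{\partial q_{k-1}}{\partial\kappa_i}.
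\]
By \eqref{A2}, $\sum_id_i\le2n$. So it suffices to show that $d_i\,(f^2+(\kappa_i^+)^2)\ge f^2/(9n)$.

\textbf{Case 1.} Suppose that $\kappa_i\ge q_{k-1}/2$. By \eqref{A2} with $j=k-1$,
\[
d_i\ge\frac{q_k}{q_{k-1}}\cdot\frac{q_{k-1}^2}{9n\kappa_i^2}=\frac{f^2}{9n\kappa_i^2}.
\]

\textbf{Case 2.} Suppose that $\kappa_i<q_{k-1}/2$. If $\kappa_i>0$, then $\sigma_{k-2}\ge s_{k-2}$, and so
\[
2\kappa_i<q_{k-1}\le\frac{\sigma_{k-1}}{s_{k-2}}=\kappa_i+a_k .
\]
Thus $\kappa_i^+\le a_k$, whatever the sign of $\kappa_i$. By \eqref{A1}, $d_i\ge1/(4n)$. This completes the proof of \eqref{S}. \qed

\end{document}
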